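\documentclass[leqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Kmod}{K_0^{\mathrm{mod}}}

\title[A short proof of Hartmann's theorem]{A short proof of Hartmann's
theorem on quotients in the Grothendieck ring of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
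Hartmann proved that, for a finite abelian group $G$ acting on a scheme $S$
with enough roots of unity, $X\mapsto X/G$ induces a map from the
equivariant Grothendieck ring of varieties over $S$ to the Grothendieck ring
over $S/G$, taken modulo universal homeomorphisms if the action is wild.
We give a short proof of the full statement. After stratifying its base, an
equivariant affine bundle becomes a tower of affine lines, and the quotient
of one affine line is found by division with remainder.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In the Grothendieck ring $K_0(\Var_S)$, a scheme of finite type over $S$ is
identified with the sum of a closed subscheme and its complement. When a
finite group $G$ acts on $S$, motivic integration uses an equivariant version
$K_0^G(\Var_S)$. It has one more relation, by which the class of an
equivariant affine bundle is determined by its base and its rank.

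Because of this relation, it is not obvious that $[X]\mapsto[X/G]$ is well
defined. For free actions on a variety $S$ in characteristic zero this is due
to Bittner \cite[Lemma~3.2]{Bi}. Without freeness, one already has to compute
the class of the quotient of a vector space. For abelian groups in
characteristic zero, given enough roots of unity, Looijenga
\cite[Lemma~5.1]{Lo} did so for linear actions, and Esnault and Viehweg
\cite[Lemma~1.1]{EV} for semilinear ones. Quotients of bundles by abelian
groups in characteristic zero also occur in recent work of Burke
\cite[Section~5]{Bu}.

\medskip

The general result is due to Hartmann \cite[Theorem~8.1]{Ha}. Let $S$ be as
in Section~\ref{sec:prelim}. Given $s\in S/G$, write $F_s$ for its residue
field and $G_s$ for the stabilizer of a point of $S$ above it.

\begin{thm*}[Theorem \ref{thm:main}]
Suppose that $G$ is abelian and that each $F_s$ contains the $|G_s|$-th roots
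of unity. Then $[X]\mapsto[X/G]$ defines a group homomorphism
\[
K_0^G(\Var_S)\to K_0^*(\Var_{S/G}).
\]
\end{thm*}

\noindent
The target is $K_0(\Var_{S/G})$ for a tame action on $S$. For a wild action
it is the modified ring $\Kmod(\Var_{S/G})$ of Definition~\ref{def:rings}.

The main point is the formula $[V/G]=\LL^d[B/G]$ for an equivariant affine
bundle $V\to B$ of rank $d$, where $\LL$ is the class of the affine line. The
proof in \cite{Ha}, the only one we know in this generality, computes the
fibers of $V/G\to B/G$ and then applies limit theorems for Grothendieck
rings. Tame fibers are linearized by a fixed point argument and handled by
the result of Esnault and Viehweg. Wild fibers need an induction on the
dimension, whose first step is a second induction using Artin--Schreier
theory. We replace these arguments by one statement about a single variable,
which holds for every finite group and needs no roots of unity.

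\begin{prop*}[Proposition \ref{prop:line}]
If $G$ acts on $\A^1_B$ by affine substitutions over its action on $B$, then
\[
[\A^1_B/G]=\LL\,[B/G]\in K_0^*(\Var_{S/G}).
\]
\end{prop*}

\noindent
The reason is that, over an open part of $B_{\mathrm{red}}$, an invariant
polynomial of least positive degree generates all invariants. Since $B$ is
arbitrary, the proposition can be iterated. The hypotheses of the theorem
make the action on $V$ triangular over each stratum of a stratification of
$B$, and forgetting one coordinate at a time gives the formula. Tame and wild
actions are distinguished only when we check the scissors relation. The
result of Esnault and Viehweg and its wild analog become consequences, see
Remark~\ref{rem:EV}.

\medskip

The least degree argument comes from invariant theory. Over a field it is due
to Miyata \cite{Mi}, who used it to show that triangular groups have rational
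fields of invariants; see also \cite[Theorem~3.1]{AHK}. Finding a stable line
as the span of an eigenvector over a fixed subfield is an idea from
\cite[Claim~2.1]{EV}, and triangular coordinates on fibers are used in
\cite[Proposition~6.2]{Ha}. Our Lemma~\ref{lem:scissors} corresponds to
\cite[Lemmas~5.5 and~5.6]{Ha}, and we prove it by standard arguments. What we
add is that Miyata's argument, run over an arbitrary base, yields the whole
theorem. None of the results just mentioned is assumed below.

\section{Preliminaries}\label{sec:prelim}

\noindent
Our setting is that of \cite{Ha}. Throughout, $G$ is a finite group. An
action of $G$ on a scheme is \emph{good} if each orbit has an affine open
neighborhood. We fix a separated scheme $S$ with a good action such that
$S\to S/G$ is finite and $S/G$ is separated and locally Noetherian. The
action is \emph{tame} if, at each point of $S$, the order of the stabilizer
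is nonzero in the residue field. Otherwise it is \emph{wild}.

Let $(\Sch_{S,G})$ be the category of separated $S$-schemes of finite type
with a good $G$-action lying over the action on $S$, and equivariant
$S$-morphisms. Its objects are locally Noetherian. It is closed under fiber
products and under passing to invariant subschemes, where \emph{subscheme}
means locally closed subscheme. For $B$-schemes $X$ and $Z$ we put
$X_Z=X\times_BZ$.

We use two basic facts on the quotient $\pi:X\to X/G$ of an object
$X\in(\Sch_{S,G})$, see \cite[Expos\'e~V, \S1]{SGA} and
\cite[Chapter~V, \S2, no.~2]{Bo}.
\begin{itemize}
\item[(Q1)] Invariant affine opens $\Spec A$ cover $X$, and the schemes
$\Spec A^G$ form an open cover of $X/G$, which is separated and of finite
type over $S/G$. The map $\pi$ is finite and surjective, and its fibers are
the orbits. If $U\subset X$ is invariant and open, then $U/G$ is the open
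subscheme $\pi(U)$.
\item[(Q2)] For every algebraically closed field $\Omega$ we have
$(X/G)(\Omega)=X(\Omega)/G$.
\end{itemize}
The hypothesis of the theorem is the following. We assume it only where we
say so.
\begin{itemize}
\item[(R)] The group $G$ is abelian, and for every $s\in S/G$ the polynomial
$t^{|G_s|}-1$ splits into linear factors over $F_s$.
\end{itemize}

\section{Equivariant affine bundles}

\begin{defn}
An \emph{equivariant affine bundle of rank $d$} is a morphism $V\to B$ in
$(\Sch_{S,G})$ which is a torsor under a vector bundle $E\to B$ of rank $d$.
We always require the action to be \emph{affine}: $G$ acts on $E$, linearly
over its action on $B$, and the translation map $E\times_BV\to V$ is
equivariant.
\end{defn}

\noindent
A torsor under a vector bundle has a section over every affine open. A
section of $V$ and a frame of $E$ over an open $U\subset B$ give
\emph{affine coordinates} $(x_1,\dots,x_d):V_U\cong\A^d_U$. We put $x_0=1$.
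Changing the section and the frame amounts to an arbitrary invertible affine
substitution. Hence the modules $\bigoplus_{i=0}^d\cO_Ux_i$ glue to a locally
free sheaf $\cA\supset\cO_B$ of \emph{affine functions}, and any local basis
of $\cA$ starting with $1$ gives affine coordinates. An affine action carries
affine coordinates to affine coordinates, so $G$ acts semilinearly on $\cA$.

We call affine coordinates over an invariant open $U$ \emph{triangular} if
\begin{equation}\label{eq:tri}
g^*x_i\in\cO(U)x_0+\dots+\cO(U)x_i
\qquad\text{for all $g\in G$ and all $i$.}
\end{equation}

\begin{lem}\label{lem:tri}
Assume \textup{(R)}. Let $V\to B$ be an equivariant affine bundle with $B$
reduced and nonempty. Then $V$ has triangular coordinates over some nonempty
invariant open $U\subset B$.
\end{lem}

\begin{proof}
Let $\eta$ be the generic point of an irreducible component of $B$, with
stabilizer $H$ and image $s\in S/G$. Then $H\subset G_s$, and $H$ acts
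trivially on the subfield $F_s$ of the field $K=\cO_{B,\eta}$.

Every nonzero $F_s$-linear representation of $H$, of any dimension, has a
common eigenvector. Indeed, each $h\in H$ is annihilated by the split
polynomial $t^{|G_s|}-1$, so it has a nonzero eigenspace. This eigenspace is
$H$-stable as $H$ is abelian, and we continue inside it with the next element
of $H$.

A common eigenvector in $\cA_\eta/K$ spans an $H$-stable $K$-line. Dividing
by this line and repeating, we obtain a $K$-basis $x_0=1,x_1,\dots,x_d$ of
$\cA_\eta$ with $h^*x_i\in Kx_0+\dots+Kx_i$ for all $h\in H$.

Choose an open neighborhood $U_0$ of $\eta$ which meets no other irreducible
component and on which the $x_i$ form a basis of $\cA$. Replacing $U_0$ by
$\bigcap_{h\in H}hU_0$, we make it $H$-stable. As $U_0$ is integral, a
function on it that vanishes at $\eta$ is zero, so \eqref{eq:tri} holds on
$U_0$ for the elements of $H$. Let $r$ run through representatives of $G/H$.
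The opens $rU_0$ are pairwise disjoint. Let $U$ be their union, and use the
coordinates $(r^{-1})^*x_i$ over $rU_0$. If $gr=r'h$ with $r'$ a
representative and $h\in H$, then $g:V_{rU_0}\to V_{r'U_0}$ is given by the
same formulas as $h:V_{U_0}\to V_{U_0}$. This proves \eqref{eq:tri}.
\end{proof}

\section{The equivariant and the modified Grothendieck ring of varieties}

\begin{defn}\label{def:rings}
The group $K_0^G(\Var_S)$ has a generator $[X]$ for each isomorphism class in
$(\Sch_{S,G})$, and the relations
\begin{itemize}
\item[(i)] $[X]=[Y]+[X\setminus Y]$ for an invariant closed subscheme
$Y\subset X$;
\item[(ii)] $[V]=[W]$ for equivariant affine bundles $V\to B$ and $W\to B$ of
equal rank.
\end{itemize}
The ring $K_0(\Var_{S/G})$ is defined in the same way from separated
$S/G$-schemes of finite type, with no action and with the scissors
relation~(i) only. Its product is the fiber product, and $\LL=[\A^1_{S/G}]$.
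Its quotient by the relations $[X]=[Y]$, for all universal homeomorphisms
$X\to Y$ over $S/G$, is $\Kmod(\Var_{S/G})$.
\end{defn}

\noindent
From now on, classes of $S/G$-schemes are taken in $K_0^*(\Var_{S/G})$, which
means $K_0(\Var_{S/G})$ if the action on $S$ is tame and $\Kmod(\Var_{S/G})$
if it is wild.

\begin{lem}\label{lem:scissors}
For $X\in(\Sch_{S,G})$ and an invariant closed subscheme $Y\subset X$,
\[
[X/G]=[Y/G]+[(X\setminus Y)/G].
\]
\end{lem}

\begin{proof}
Locally the map $j:Y/G\to X/G$ is given by $A^G\to(A/I)^G$, where $I$ is the
ideal of $Y$. It is finite, because $A/I$ is a finite module over the
Noetherian ring $A^G$. By (Q1), its scheme-theoretic image $Z$ has complement
$(X\setminus Y)/G$, so we must show that $[Y/G]=[Z]$. By (Q2), $j$ is
injective on geometric points. Thus $Y/G\to Z$ is finite, surjective and
universally injective, hence a universal homeomorphism. This settles the wild
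case.

In the tame case we show that $A^G\to(A/I)^G$ is onto, so that $Y/G\cong Z$.
Put $\Tr(a)=\sum_{g\in G}g^*a$. Given a maximal ideal $\mathfrak m$ of $A$
with stabilizer $G_{\mathfrak m}$, choose $a\equiv1\bmod\mathfrak m$ lying in
all other conjugates of $\mathfrak m$. Then
$\Tr(a)\equiv|G_{\mathfrak m}|\not\equiv0\bmod\mathfrak m$, since
$G_{\mathfrak m}$ is a subgroup of the stabilizer of the image point in $S$.
Every maximal ideal of $A^G$ lies below some $\mathfrak m$, so the ideal
$\Tr(A)$ of $A^G$ contains $1$, say $\Tr(e)=1$. If now $b\in A$ is invariant
modulo $I$, then $\Tr(eb)\in A^G$ is congruent to $b$ modulo $I$.
\end{proof}

\noindent
The next lemma lets us replace a base by a disjoint union of strata. For
Noetherian $B$ it is immediate from Lemma~\ref{lem:scissors} by Noetherian
induction. We give a proof that allows infinitely many strata, because $S/G$
is only assumed to be locally Noetherian.

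\begin{lem}\label{lem:strata}
Let $P$ be a property of invariant subschemes of $B\in(\Sch_{S,G})$. Suppose
that each nonempty reduced invariant subscheme of $B$ has a nonempty
invariant open with property $P$. Then there is a disjoint union
$B'\in(\Sch_{S,G})$ of subschemes with property $P$ such that
$[X/G]=[X_{B'}/G]$ for every morphism $X\to B$ in $(\Sch_{S,G})$.
\end{lem}

\begin{proof}
Put $Z_0=B_{\mathrm{red}}$. Given $Z_i$, let $U_i$ be the union of a maximal
family of pairwise disjoint invariant opens of $Z_i$ with property $P$, and
put $Z_{i+1}=(Z_i\setminus U_i)_{\mathrm{red}}$. By maximality, $U_i$ is
dense in $Z_i$. So on any Noetherian open of $B$ the $Z_i$ decrease strictly
until they are empty. Therefore $B'=\coprod_{i\ge0}U_i$ and
$C=\coprod_{i\ge1}Z_i$ are of finite type over $B$, and they belong to
$(\Sch_{S,G})$. The inclusions $Z_{i+1}\subset Z_i$ together form a closed
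immersion $C\to Z_0\amalg C$ with complement $B'$. Pulling it back to $X$, we
get from Lemma~\ref{lem:scissors} that
\[
[X_{Z_0}/G]+[X_C/G]=[X_C/G]+[X_{B'}/G].
\]
The same lemma gives $[X_{Z_0}/G]=[X/G]$, as $X\setminus X_{Z_0}$ is empty.
\end{proof}

\section{Quotients of affine lines}

\begin{prop}\label{prop:line}
Let $B\in(\Sch_{S,G})$, and let $G$ act on $\A^1_B$ over its action on $B$.
Suppose that the coordinate $x$ satisfies $g^*x=u_gx+v_g$ with
$u_g,v_g\in\cO(B)$ for all $g\in G$. Then
\[
[\A^1_B/G]=\LL\,[B/G].
\]
\end{prop}

\begin{proof}
The action on $\A^1_B$ is good, because $\A^1_B\to B$ is affine. Each $u_g$
is a unit since $g$ is invertible, so $G$ preserves degrees in $x$.

Say that an invariant subscheme $U\subset B$ has property $P$ if
$\A^1_U/G\cong\A^1_{U/G}$ over $U/G$. Such isomorphisms combine over disjoint
unions. By Lemma~\ref{lem:strata}, applied to $X=\A^1_B$ and to $X=B$, it is
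therefore enough to find a nonempty invariant open with property $P$ when $B$
is reduced and nonempty.

Consider the pairs $(U,f)$ where $U=\Spec A$ is a nonempty invariant affine
open of $B$ and $f\in A[x]^G$ has positive degree. Such pairs exist, as one
can take $f=\prod_{g\in G}g^*x$. Choose a pair with $m=\deg f$ minimal. The
leading coefficient $c$ of $f$ satisfies $u_g^m\,g^*c=c$. So the open
$\Spec A[1/c]$ is invariant, and it is nonempty because $A$ is reduced.
Replacing $U$ by this open, we may assume that $c$ is a unit.

Let $\varphi\in A[x]^G$. There are unique $q,r\in A[x]$ with
\[
\varphi=qf+r,\qquad \deg r<m.
\]
As $G$ preserves degrees, uniqueness shows that $q$ and $r$ are invariant.
Then $r\in A^G$ by the minimality of $m$, and $q\in A^G[f]$ by induction on
the degree. Hence
\[
A[x]^G=A^G[f].
\]
The powers of $f$ have distinct degrees and invertible leading coefficients,
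so this is a polynomial ring over $A^G$. Thus $U$ has property $P$.
\end{proof}

\section{Quotients of equivariant affine bundles}

\begin{lem}\label{lem:bundle}
Assume \textup{(R)}. For every equivariant affine bundle $V\to B$ of
rank~$d$,
\[
[V/G]=\LL^d\,[B/G].
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:tri}, we can apply Lemma~\ref{lem:strata} to the property
that $V_U\to U$ has triangular coordinates. Replacing $B$ by $B'$ and $V$ by
$V_{B'}$ changes neither side of the formula. So we may assume that
$V=\A^d_B$ with triangular coordinates $x_1,\dots,x_d$. By \eqref{eq:tri},
each algebra $\cO_B[x_1,\dots,x_i]$ is $G$-stable. Forgetting the last
coordinate repeatedly thus gives a tower
\[
V=\A^d_B\to\A^{d-1}_B\to\dots\to\A^0_B=B
\]
in $(\Sch_{S,G})$. Again by \eqref{eq:tri}, Proposition~\ref{prop:line}
applies to each step, with base $\A^{i-1}_B$ and coordinate $x_i$. Hence
$[\A^i_B/G]=\LL\,[\A^{i-1}_B/G]$ for $1\le i\le d$.
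\end{proof}

\section{The quotient map on the equivariant Grothendieck ring of varieties}

\begin{thm}[Hartmann]\label{thm:main}
Let $G$ be a finite abelian group and let $S$ be as in
Section~\ref{sec:prelim}. Suppose that, for every $s\in S/G$, the field $F_s$
contains the $|G_s|$-th roots of unity. Then $[X]\mapsto[X/G]$ defines a
group homomorphism
\[
K_0^G(\Var_S)\to\Kmod(\Var_{S/G}).
\]
If the action on $S$ is tame, the same rule defines a group homomorphism
\[
K_0^G(\Var_S)\to K_0(\Var_{S/G}),
\]
through which the first one factors.
\end{thm}

\begin{proof}
By (Q1), each $X\in(\Sch_{S,G})$ has a class $[X/G]\in K_0^*(\Var_{S/G})$.
This assignment respects relation~(i) by Lemma~\ref{lem:scissors} and
relation~(ii) by Lemma~\ref{lem:bundle}. In the tame case, the first
homomorphism is the composite of the second with the projection
$K_0(\Var_{S/G})\to\Kmod(\Var_{S/G})$.
\end{proof}

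\begin{rem}\label{rem:EV}
Let an abelian group $G$ act on a field $K$, and suppose that $t^{|G|}-1$
splits over $k=K^G$. A $d$-dimensional $K$-vector space $V$ with a semilinear
action is an equivariant affine bundle over $B=S=\Spec K$. So
Lemma~\ref{lem:bundle} gives $[V/G]=\LL^d$ in $\Kmod(\Var_k)$, and in
$K_0(\Var_k)$ if $|G|$ is invertible in $k$. This recovers the formula of
Esnault and Viehweg, in the form \cite[Proposition~6.1]{Ha}, and its wild
analog \cite[Proposition~6.2]{Ha}.
\end{rem}

\begin{rem}
Hypothesis (R) served only to produce a common eigenvector in
Lemma~\ref{lem:tri}. Every nonzero representation of a $p$-group in
characteristic $p$ has a nonzero fixed vector. Hence the conclusion of
Theorem~\ref{thm:main} also holds for every finite $p$-group $G$, abelian or
not, when $S$ is an $\mathbb F_p$-scheme. In general, neither part of (R) can
simply be dropped, see \cite[Remark~8.3]{Ha}.
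\end{rem}

\end{document}
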